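\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}

\title{The corrected Durfee inequality outside a logarithmic range}
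\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerner and N\'emethi conjectured a sharp bound $C_{n,r}\,p_g\le\mu$ for isolated complete intersection singularities of dimension $n\ge3$ and codimension $r$. We prove it, without any non-degeneracy assumption, whenever the Milnor number of a generic hyperplane section is at least $c\,n^{3n/5}$, where $c$ is an absolute constant. We also prove it for all germs of embedding codimension at least $\frac35n\ln n+c$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We start with the main theorem. Notation, the history of the problem and a model example are collected in Section 2.

Let $(X,0)\subset(\C^{n+r},0)$ be an isolated complete intersection singularity (ICIS) of dimension $n\ge3$, with Milnor number $\mu>0$ and geometric genus $p_g$. Kerner and N\'emethi \cite{KN1,KN2} conjectured that
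\[
C_{n,r}\,p_g\le\mu,\qquad\text{where}\quad
C_{n,r}=\binom{n+r-1}{n}\frac{(n+r)!}{r!\,S(n+r,r)}
\]
and $S(\cdot,\cdot)$ is the Stirling number of the second kind. The coefficient cannot be increased. In codimension $r\ge2$ the published results concern homogeneous germs and Newton non-degenerate germs with large diagrams.

We treat arbitrary germs, uniformly in $n$ and $r$. Let $\mu'$ be the Milnor number of a generic hyperplane section.

\begin{theorem}\label{th:main}
There is an absolute constant $c$ such that $C_{n,r}\,p_g<\mu$ in each of the following cases:

(a) $\mu'\ge c\,n^{3n/5}$;

(b) the embedding codimension is at least $\frac35n\ln n+c$;

(c) $n\ge c\,r\ln(2r)$;

(d) all the equations have order at least $c\ln n$.

\noindent Moreover, $C_{n,r}\,p_g\le\mu+c\,n^{3n/5}$ for every ICIS of dimension $n\ge3$, in any codimension.
\end{theorem}

This is not the whole conjecture. It remains open for germs which fail all four conditions. Up to constant factors, their embedding codimension lies between $n/\ln n$ and $n\ln n$. We have not computed $c$.

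The proof uses reduction modulo $p$. A filtration of the Frobenius power of the adjoint ideal gives $C_{n,r}\,p_g\le\mu+\mu'$, and the difficulty is to remove $\mu'$. We construct additional elements at a low level of the filtration, where a count made in characteristic zero is still accurate. A Minkowski inequality for colengths then carries the improvement to all higher levels.

Section 2 ends with the estimate behind the theorem. Section 3 contains the Minkowski inequality, and Section 4 the filtration. The estimate is proved in Section 5, and Theorem \ref{th:main} is deduced in Section 6.

\section{Durfee type bounds: invariants, history, an example}

\subsection{Preliminaries: the Jacobian module}
Put $N=n+r$. By finite determinacy we take the equations $f_1,\dots,f_r$ to be polynomials. Since $C_{n,r}$ decreases with $r$ \cite[Corollary 4.2]{KN2}, we assume that their least order $d$ is at least $2$. Let $(R,\m)$ be the algebraic local ring of $\C^N$ at $0$, and set $I=(f_1,\dots,f_r)$ and $A=R/I$. Let $m$ be the multiplicity of $A$.

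We use very general linear coordinates $x_1,\dots,x_N$ and write $x=x_1$, $y=x_2$. The section $X'=X\cap\{x=0\}$ has local ring $A'=A/xA$.

\begin{para}\label{p:adj}
Fix a resolution $\widetilde X\to X$ which dominates the blowup of $\m$ and is an isomorphism off $0$. Let $\Omega$ generate $\omega_X$, and let $\fc\subset R$ be the ideal of those $g$ for which $g\Omega$ is regular on $\widetilde X$. Then $Q=R/\fc$ has length $p_g$. We have
\begin{equation}\label{eq:res}
\dim Q/xQ\le p_g(X').
\end{equation}
Indeed, by Grauert--Riemenschneider vanishing, every regular top form on the strict transform of $X'$ is the residue of some $g\Omega/x$ with $g\in\fc$.
\end{para}

\begin{para}
Let $V$ be a finite dimensional vector space and $K\subset A\otimes V$ a submodule of finite colength. We set
\[
\|K\|=\Big(\frac{\dim\,(A\otimes V)/K}{\dim V}\Big)^{1/\dim A},
\]
and similarly over other local rings. Let $S^l$ be the space of forms of degree $l$ in variables $T_1,\dots,T_r$. Let $M\subset A\otimes S^1$ be generated by the elements $\sum_b(\partial_af_b)T_b$, $2\le a\le N$. It is a reduction of the Jacobian module $JM$, for which $a=1$ is allowed too. Its image $M'$ over $A'$ is the Jacobian module of $X'$. Powers $M^l\subset A\otimes S^l$ are taken in $A[T]$.

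Let $\mu^{(i)}$ be the Milnor number of a generic $i$-dimensional linear section of $X$. Put $e_i=\mu^{(n-i)}+\mu^{(n-i-1)}$ for $i<n$, and $e_n=m$. Set
\[
a_i=\frac{(r-1)!}{(N-1-i)!}\,e_i .
\]
The $e_i$ are the mixed Buchsbaum--Rim multiplicities of $M$ and $\m$ \cite{Ga,KT}. This means that
\begin{equation}\label{eq:BR}
\|\m^tM^l\|^n=\sum_{i=0}^na_i\,\frac{t^i\,l^{n-i}}{i!}+o(l^n)\qquad(l\to\infty,\ t=O(l)).
\end{equation}
The same holds for the generic sections of positive dimension, with the indices shifted. Define $\delta>0$ by
\begin{equation}\label{eq:delta}
a_1=\frac{m\,\delta^{n-1}}{(n-1)!},\qquad\text{that is,}\qquad e_1=m\binom{N-2}{n-1}\delta^{n-1}.
\end{equation}
Since $M'\subset\m^{d-1}\otimes S^1$, we have $\delta\ge d-1\ge1$.
\end{para}

\subsection{Preliminaries: moments of the cube}
For $u\in[0,1]^r$ write $|u|=\sum u_b$. Let $P_r(k)$ be the volume of $\{|u|\le k\}$, and set
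\[
J_h=\int_{[0,1]^r}|u|^h\,du,\qquad \pi(k)=\frac1{J_{n-1}}\int_{|u|\le k}|u|^{n-1}\,du .
\]
The generating function $\sum_h J_hz^h/h!=((e^z-1)/z)^r$ gives $C_{n,r}=(N-1)!/((r-1)!\,J_n)$. Hence
\[
\psi_0:=a_0J_n=e_0/C_{n,r},\qquad \psi_1:=a_1J_{n-1}=e_1/C_{n-1,r}.
\]

\begin{lemma}\label{l:mom}
$J_{h+1}\le(r/2+h/6)\,J_h$ for all integers $h\ge0$.
\end{lemma}
\begin{proof}
This is clear for $h=0$. For $h\ge1$, integration by parts in $u_b$ gives
\[
\int(u_b-\tfrac12)|u|^h=h\int\tfrac12u_b(1-u_b)|u|^{h-1}\le\tfrac h6\int u_b|u|^{h-1}.
\]
The inequality holds because $\frac12t(1-t)-\frac16t$ has integral zero on $[0,1]$ and changes sign once, from $+$ to $-$. Now sum over $b$.
\end{proof}

Put $\gamma=\min\{1/2,\,r/n\}$. By the lemma and the bound $J_n\le rJ_{n-1}$,
\[
\frac{e_1}{C_{n,r}}=\frac{J_n}{(N-1)J_{n-1}}\,\psi_1\le\gamma\psi_1 .
\]
Since $e_0-e_1\le\mu$, we obtain
\begin{equation}\label{eq:goal}
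(\psi_0-p_g)/\psi_1>\gamma\quad\Longrightarrow\quad C_{n,r}\,p_g<\mu .
\end{equation}

\subsection{The conjecture and earlier results}
Durfee \cite{Dur} conjectured that $6p_g\le\mu$ for two-dimensional ICIS. Kerner and N\'emethi found counterexamples for $r\ge2$, and in higher dimensions proposed the following.

\begin{conjecture}[\cite{KN1,KN2}]
If $n\ge3$, then $C_{n,r}\,p_g\le\mu$.
\end{conjecture}

Here $C_{n,1}=(n+1)!$, and $C_{n,r}\to2^n$ as $r\to\infty$. They proved the conjecture for homogeneous germs \cite{KN2}, and for Newton non-degenerate germs whose diagrams are sufficiently large dilates of fixed ones \cite{KN3}. For surfaces, Durfee's weaker conjecture on the signature was proved by Koll\'ar and N\'emethi \cite{KoN} for hypersurfaces, and by Enokizono \cite{En} for all ICIS.

The case $r=1$ follows from a recent theorem of Liu, Yau and Zhang \cite{LYZ}. They also report an earlier proof proposed by Du \cite[\S1.2]{LYZ}. Both arguments use Frobenius on the first blowup. The comparison of pole orders with Frobenius powers, and the use of logarithmic operators on that blowup, appear in \cite{LYZ}, and we use both ideas. For $r=1$, operators of order less than $p$ suffice. For $r\ge2$ they do not, and symmetric powers have to be replaced by truncated ones.

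\begin{example}
For a homogeneous germ with all degrees equal to $d$ we have $\delta=d-1$. Its genus is $\sum_u\binom{|u|}{n}$, summed over $u\in\{0,\dots,d-1\}^r$. Therefore
\[
\lim_{d\to\infty}\frac{\psi_0-p_g}{\psi_1}=\frac{N-1}2-\frac{J_n}{J_{n-1}} .
\]
This is at least $(n-1)/3$ by Lemma \ref{l:mom}, and tends to that value as $r\to\infty$. Comparison with \eqref{eq:goal} shows why $n\ge3$ is needed.
\end{example}

\subsection{The main estimate}
Fix real numbers $0<j<k_1\le k_2$ and $s_0>0$, with $k_1\le r$. Set $\eta=0$ if $j<1$, and $\eta=r(1-1/j)^{r-1}$ otherwise. Assume $\eta\le1/2$. With $z_+=\max\{z,0\}$, define
\[
\Theta_0(s)=\int_0^s\Big(1-\frac{(N-1)t+j}{(N-2)\,j\,\delta}\Big)_+^{n-1}dt,\qquad\Theta(s)=\Theta_0(s)-2\eta s .
\]

\begin{theorem}\label{th:est}
For every ICIS of dimension $n\ge3$,
\[
\frac{\psi_0-p_g}{\psi_1}\ge\frac1{\pi(k_1)}\Big(\int_j^{k_1}\Theta\big(\min\{s_0,k_2-k\}\big)\,d\pi(k)-\int_0^{k_2}P_{N-1}(k)\,dk\Big).
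\]
\end{theorem}

\section{A Minkowski inequality for colengths}

\subsection{Reduction modulo $p$}
Any finite collection of our data is defined over a finitely generated subring of $\C$. A \emph{reduction} is the fibre over a geometric closed point of this ring, with field $\Bbbk=\overline{\mathbb F}_p$. We keep the same letters for reductions. A statement holds for a \emph{general} reduction if it holds for all reductions after the subring is enlarged. In particular, $p$ may be assumed large.

The symbol $o(p^a)$ denotes an error which, for each $\eps>0$, is at most $\eps p^a$ in a general reduction. Implied constants may depend on $X$. By generic freeness \cite[Lemma 8.1]{HR}, a general reduction preserves the colengths of all graded pieces of a given finitely generated graded subalgebra, such as $\bigoplus M^l\subset A[T]$. It also preserves the description of $\fc$ in \ref{p:adj}, and the lengths of $Q$ and $Q/xQ$.

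\subsection{The inequality}
The next proof combines the semigroup method of \cite{Cu,KKh} with radial functions, as in \cite{MR}. It also uses Kempf's theorem, in the way familiar from tensor products of filtered spaces \cite{To}.

\begin{proposition}\label{p:mink}
Let $A$ be the local ring at a closed point of a normal complex variety of dimension $n\ge2$, and let $\eps>0$. There is $t_0$ such that the following holds over $\C$ and in a general reduction.

Let $V_1,\dots,V_h$ be irreducible representations of $SL_r$, and let $W\ne0$ be a quotient representation of $\bigotimes V_i$. Let $K_i\subset A\otimes V_i$ be submodules containing $\m^{t_i}\otimes V_i$, with $t_i\ge t_0$. Let $K\subset A\otimes W$ be the image of their product. Then
\[
\|K\|\le\sum_i\|K_i\|+\eps\sum_it_i .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a semigroup.} Choose local coordinates at a point of a resolution, the first of which defines a divisor over $\m$. Lexicographically least exponents define a valuation $\nu$ on $A$, with value semigroup $\Gamma\subset\Z^n$. Put $\mathfrak a_t=\{\nu_1\ge t\}$. Over $\C$ the following facts are known \cite{Cu,KKh}.
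\begin{itemize}
\item $\Gamma$ generates $\Z^n$, and its closed cone meets $\{z_1\le1\}$ in a compact set, of volume $v$, say.
\item $\dim A/\mathfrak a_t\sim vt^n$, and the multiplicity of $\mathfrak a_t$ is asymptotic to $n!\,vt^n$.
\item $\mathfrak a_{bt}\subset\m^t$ for some integer $b$ and all $t$ (Izumi's theorem).
\end{itemize}

Fix $\eps'>0$. Choose finitely many elements of $A$ whose values generate a semigroup $\Gamma_0$ with group $\Z^n$, and whose cone $C$ has almost the same volume as that of $\Gamma$. Take $t_1$ large and $\mathfrak q=\mathfrak a_{bt_1}$. These data can be reduced modulo $p$.

For $a=\lceil t/t_1\rceil$ we have $\mathfrak q^a\subset\m^t$. The set $\Gamma\setminus\nu(\mathfrak q^a)$ has $\dim A/\mathfrak q^a$ elements, and contains every $\alpha\in\Gamma_0$ with $\alpha_1<abt_1$. So we can arrange that, for large $t$, at most $\eps't^n$ of its elements lie outside $\Gamma_0$. This holds in both characteristics.

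\emph{Step 2: colength as an integral.} Let $\m^t\otimes V\subset K\subset A\otimes V$. For $\alpha\in\Gamma$, let $K(\alpha)\subset V$ be the space of leading coefficients at $\alpha$ of elements of $K$. The colength of $K$ is $\sum_{\alpha\in\Gamma}\codim K(\alpha)$. For $z\in C$ put
\[
K[z]=\sum_{\alpha\in\Gamma_0,\ z-\alpha\in C}K(\alpha),\qquad
\|K\|_*^n=\frac1{\dim V}\int_C\codim K[z]\,dz .
\]
Choose $w\in\Gamma_0$ such that $w+C+[-1,1]^n$ lies in $C$ and all its lattice points lie in $\Gamma_0$. Then, for $\alpha\in w+\Gamma_0$ and $\theta\in[0,1)^n$,
\[
K[\alpha+\theta]\subset K(\alpha+w)\subset K[\alpha+2w+\theta].
\]
All these codimensions vanish outside a ball of radius $O(t)$. With Step 1 we get
\[
\big|\,\|K\|^n-\|K\|_*^n\,\big|\le\eps't^n+O(t^{n-1}),
\]
uniformly in $V$, $K$ and $p$. Thus it suffices to prove $\|K\|_*\le\sum\|K_i\|_*$.

\emph{Step 3: a single ray.} Fix $z\in C\setminus\{0\}$. The spaces $K_i[\tau z]$, $\tau\ge0$, form an increasing filtration of $V_i$. Choose an adapted basis, with jumps $\tau_{i,a}$. Let $\tau_1,\dots,\tau_D$ be the jumps of $K[\tau z]$, where $D=\dim W$. The product of the basis vectors with indices $a=(a_1,\dots,a_h)$ lies in $K[(\sum_i\tau_{i,a_i})z]$. Hence, for any set $B$ of multi-indices whose products form a basis of $W$,
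\begin{equation}\label{eq:basis}
\sum_{e=1}^D\tau_e^n\le\sum_{a\in B}\Big(\sum_i\tau_{i,a_i}\Big)^n .
\end{equation}

Consider the Pl\"ucker vector of the quotient $W$, under the group $\prod SL(V_i)$. By Kempf \cite{Ke}, the stabilizer of an unstable vector lies in a proper parabolic subgroup. Our vector is fixed by $SL_r$, which acts irreducibly on each $V_i$, so it is semistable. Therefore $0$ is a convex combination of its weights for the diagonal torus.

In other words, there is a probability measure on the sets $B$ such that, for a uniformly chosen element $a$ of a random $B$, each $a_i$ is uniformly distributed. Average \eqref{eq:basis} and apply Minkowski's inequality in $L^n$:
\[
\Big(\frac1D\sum_e\tau_e^n\Big)^{1/n}\le\sum_i\Big(\frac1{\dim V_i}\sum_a\tau_{i,a}^n\Big)^{1/n}.
\]
In polar coordinates, $\|K\|_*^n$ is the integral over the unit vectors $z\in C$ of $\frac1{nD}\sum_e\tau_e^n$. A second application of Minkowski's inequality finishes the proof.
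\end{proof}

\subsection{Consequences for the hyperplane section}
Here the ground field is $\C$.

\begin{lemma}\label{l:sec}
(a) $m\le5e^{r\delta}$.

(b) As $l\to\infty$, uniformly for $i,t=O(l)$,
\[
\|M'^i:y^t\|\ge a_1^{1/(n-1)}(i-t/\delta)-o(l).
\]
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:mink} to $\m^tM'^l$ over $A'$. By \eqref{eq:BR},
\[
\sum_{i=0}^{n-1}a_{i+1}\frac{t^i\,l^{n-1-i}}{i!}\le\frac{m\,(t+\delta l)^{n-1}}{(n-1)!}\qquad(t,l>0).
\]
The two extreme coefficients agree on both sides. Comparing the adjacent ones gives
\[
a_2\le(n-1)a_1/\delta,\qquad e_{n-1}\le rm\delta .
\]

(a) Let $\Delta$ be the delta invariant of a generic curve section. It has at most $m$ branches, so the formula of \cite{BG} gives $2\Delta\le\mu^{(1)}+m-1=e_{n-1}$. Comparing the colengths of $\m^t$ on the curve and on its normalization, we get $\Delta\ge tm-\binom{t+r}{r+1}$. For $t=\lceil r\delta/2\rceil+1$ this yields
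\[
m\le\binom{t+r}{r+1}\le(3/2)^{r+1}3^{t-1}\le5e^{r\delta}.
\]

(b) On a module of finite length, the kernel of $y^t$ has at most $t$ times the length of the cokernel of $y$. So
\[
\|M'^h:y^t\|^{n-1}\ge a_1h^{n-1}-ta_2h^{n-2}-o(h^{n-1}).
\]
Take $h=i+bl$ with $b$ fixed. The module on the left contains $(M'^i:y^t)M'^{bl}$, so its norm is at most $\|M'^i:y^t\|+a_1^{1/(n-1)}bl+o(l)$. Let $l\to\infty$, then $b\to\infty$, and use the bound on $a_2$.
\end{proof}

\section{The Frobenius power of the adjoint ideal}

In this section $n\ge2$ is enough.

\subsection{The filtration by pole order}
In any characteristic, set
\[
H=R[T]\Big/\sum_b\Big(f_b+\frac{\partial}{\partial T_b}\Big)R[T].
\]
The operators $\partial_a+\sum_b(\partial_af_b)T_b$ act on $H$, and we denote them again by $\partial_a$. Let $H_l$ be the image of the polynomials of degree at most $l$. Since the $f_b$ form a regular sequence, $H_l/H_{l-1}=A\otimes S^l$. The \emph{symbol} of an element of $H_l$ is its class in this quotient. On symbols, $\partial_a$ acts as multiplication by $\sum_b(\partial_af_b)T_b$.

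Let $B_l\subset H_l$ be the $R$-span of the elements $\partial^\alpha1$ with $|\alpha|\le l$ and $\alpha_1=0$. Its symbols form $M^l$, so $H_l/B_l$ has finite length. Put
\[
Z_{l,s}=\{\zeta\in H_l:\ x^s\zeta\in B_l\},
\]
and let $\cZ_{l,s}$ be its module of symbols. As $\partial_2,\dots,\partial_N$ commute with $x$,
\begin{equation}\label{eq:Z}
M^l\subset\cZ_{l,s}\subset M^l:x^s,\qquad M\cdot\cZ_{l,s}\subset\cZ_{l+1,s}.
\end{equation}

\begin{para}
Now take a general reduction. Define an $R$-linear map $H\to\overline H=R/I^{[p]}$ by
\[
T^u\longmapsto\prod_b\Big(\frac{d^{u_b}}{dt^{u_b}}\,t^{p-1}\Big)\Big|_{t=f_b}.
\]
It is well defined and commutes with the $\partial_a$. A bar will denote images under this map. We have $\overline H_{r(p-1)}=\overline H$ and $\overline H_l/\overline H_{l-1}=A\otimes\overline S^l$, where
\[
\bigoplus_l\overline S^l=\Bbbk[T]/(T_1^p,\dots,T_r^p).
\]
The $SL_r$-modules $\overline S^l$, $0\le l\le r(p-1)$, are irreducible \cite{Do}. For $l<p$ they equal $S^l$.

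The submodule $F=\fc^{[p]}/I^{[p]}$ is stable under the $\partial_a$, and $L=\overline H/F$ has length $p^Np_g$. Let $\cK_l\subset A\otimes\overline S^l$ be the module of symbols of $F\cap\overline H_l$. Then
\begin{equation}\label{eq:K}
M\cdot\cK_l\subset\cK_{l+1},\qquad p^Np_g=\sum_l\dim\overline S^l\cdot\|\cK_l\|^n .
\end{equation}
\end{para}

\subsection{Elements which are almost in $F$}
Fix $c_0$ with $\m^{c_0}\subset\fc$.

\begin{lemma}\label{l:depth}
(a) $\m^{l+s+c_0}\,\overline Z_{l,s}\subset F$.

(b) For fixed $k>0$, the submodule of $L$ killed by $\m^{\lfloor kp\rfloor+c_0}$ has length at most
\[
\dim(Q/xQ)\cdot p^N\int_0^kP_{N-1}+o(p^N).
\]
\end{lemma}
\begin{proof}
The monomials $x^\beta=x_1^{\beta_1}\cdots x_N^{\beta_N}$, $0\le\beta_a<p$, form a basis of $R$ over $R^p$. Let $\Phi(g)$ be the $p$-th root of the coefficient of $(x_1\cdots x_N)^{p-1}$ in $g$. Then $\Phi\circ\partial_a=0$, and $g\in\fc^{[p]}$ if and only if $\Phi(Rg)\subset\fc$.

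Put $f=f_1\cdots f_r$. By Fedder's lemma \cite{Fe}, the map $g\mapsto\Phi(gf^{p-1})$ generates the $p^{-1}$-linear endomorphisms of $A$. Hence $\Phi(gf^{p-1})\Omega=\mathcal C(ug\Omega)$, where $\mathcal C$ is the Cartier operator and $u$ is a unit.

(a) Let $\zeta\in\overline Z_{l,s}$ and $\phi\in\m^{l+s+c_0}$, and choose $q$ with $qp\ge s$. We have $x^s\zeta=\sum_{|\alpha|\le l}g_\alpha\partial^\alpha f^{p-1}$. Integrating by parts, we get in $A$
\[
x^q\Phi(\phi\zeta)=\Phi(\phi\,x^{qp-s}\cdot x^s\zeta)=\Phi(gf^{p-1})\qquad\text{with } g\in\m^{qp+c_0}.
\]
Let $v$ be the order along an exceptional divisor of $\widetilde X$. Then $v(g\Omega)\ge qp\,v(\m)$, so $v(\mathcal C(ug\Omega))\ge q\,v(\m)$. Since $x$ is general, $v(\m)=v(x)$. Thus $\Phi(\phi\zeta)\Omega$ is regular, as required.

(b) The map $\zeta\mapsto(\Phi(x^\beta\zeta))_\beta$ identifies $L$ with $p^N$ copies of $Q$. If $\m^t\zeta=0$, then the component of index $\beta$ is killed by $x^q$ as soon as $qp+|\beta|\ge t$. The kernel of $x^q$ on $Q$ has length at most $q\dim Q/xQ$. Therefore the length in question is at most $\dim Q/xQ$ times
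\[
\#\{\beta\in\Z_{\ge0}\times\{0,\dots,p-1\}^{N-1}:\ |\beta|<t\},\qquad t=\lfloor kp\rfloor+c_0 .
\]
This number is $p^N\int_0^kP_{N-1}+o(p^N)$.
\end{proof}

\subsection{The first bound, and the gain}
Let $K\subset A\otimes\overline S^l$ contain $\m^t\otimes\overline S^l$ with $t=O(p)$. Let $l\le l'\le r(p-1)$ and $M^{l'-l}K\subset K'\subset A\otimes\overline S^{l'}$. Write $M^{l'-l}$ as a product of copies of $M^{l_0}$, with $l_0$ large and fixed, and one smaller power. Proposition \ref{p:mink} and \eqref{eq:BR} give
\begin{equation}\label{eq:prop}
\|K'\|\le\|K\|+a_0^{1/n}(l'-l)+o(p).
\end{equation}

\begin{corollary}\label{c:first}
For every ICIS of dimension $n\ge2$ we have $p_g\le\psi_0$, that is, $C_{n,r}\,p_g\le\mu+\mu'$. If $n\ge3$, then also $\dim Q/xQ\le\psi_1$.
\end{corollary}
\begin{proof}
By Lemma \ref{l:depth}(a), $\cK_0\supset\m^{c_0}$. So $\|\cK_l\|\le a_0^{1/n}l+o(p)$ by \eqref{eq:prop}. Now \eqref{eq:K} bounds $p_g$ by a Riemann sum for $a_0J_n$. For the second claim, apply the first to $X'$ and use \eqref{eq:res}.
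\end{proof}

For $l>0$ define the \emph{gain} $g(K)$ of $K\subset A\otimes\overline S^l$ by
\[
\|K\|^n=a_0l^n-g(K)\,p\,a_1l^{n-1}.
\]

\begin{lemma}\label{l:gain}
Fix $\eps>0$. If $K,K'$ are as in \eqref{eq:prop} and $l\ge\eps p$, then $g(K')\ge g(K)-o(1)$.
\end{lemma}
\begin{proof}
Write $\|K\|=a_0^{1/n}(l-\rho)$. Then
\[
g(K)=\frac{na_0}{pa_1}\int_0^\rho(1-t/l)^{n-1}dt,
\]
which is nondecreasing both in $\rho\le l$ and in $l$. By \eqref{eq:prop}, passing from $K$ to $K'$ decreases $\rho$ by at most $o(p)$.
\end{proof}

\section{The proof of Theorem \ref{th:est}}

The plan is as follows. We first show, over $\C$, that $Z_{l,s}/B_l$ is large. For $l\le jp$, passing from $S^l$ to $\overline S^l$ destroys little of this. Lemma \ref{l:gain} carries the resulting gain to higher levels, and Lemma \ref{l:depth} bounds the part which falls outside $F$.

\subsection{A count in characteristic zero}
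We use the following theorem of Ginsburg \cite[Appendix A]{Gi}; see also \cite{WZ}. Let $E$ be a smooth divisor in a smooth complex variety $Y$, and let $\cH=\cH(*E)$ be a regular holonomic $\cD_Y$-module. Let $\cN\subset\cH$ be a coherent $\cD_Y(-\log E)$-submodule with $\cN(*E)=\cH$. Then the characteristic variety of $\cN$, in the logarithmic cotangent bundle, is the closure of its part over $Y\setminus E$.

\begin{lemma}\label{l:restr}
Over $\C$, as $l\to\infty$, uniformly for $t=O(l)$, the image of $Z_{l,t}$ in $H_l/xH_l$ has codimension at least
\[
\sum_{i\le l}\dim S^i\cdot a_1\Big(i-\frac{l+t-i}{\delta}\Big)_+^{n-1}-o(l^{N-1}).
\]
\end{lemma}
\begin{proof}
Let $Y$ be the blowup at $0$ of a small affine neighbourhood of $0$ in $\C^N$. Let $E$ be the exceptional divisor and $Y'$ the strict transform of $\{x=0\}$. Off the origin, $H$ is the $\cD$-module direct image of $\cO_{X\setminus0}$. Let $\cH$ be its direct image under $Y\setminus E\hookrightarrow Y$; it is regular holonomic.

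Let $\cN_i\subset\cH$ be obtained by applying to $1$ the logarithmic operators of order at most $i$. Off $E$ we have $\cN_i=H_i$. If $e$ is a local equation of $E$, the fields $e\partial_a$ form a basis of the logarithmic vector fields. Hence $B_l\subset\cN_l(lE)$, and $\gr_i\cN$ modulo its $E$-torsion $\cT_i$ is $JM^i\cO(-iE)$ on the blowup of $X$. By Ginsburg's theorem, the support of $\bigoplus\cT_i$ in the logarithmic cotangent bundle has dimension at most $N-1$.

These sheaves do not depend on $x$, and $Y'$ is a very general member of a base point free system. So we may assume the following.
\begin{itemize}
\item The equation of $Y'$ is a nonzerodivisor on all $\cH/\cN_i$, hence on all $\gr_i\cN$.
\item The $E$-torsion of $\gr_i\cN|_{Y'}$ is $\cT_i|_{Y'}$.
\item The support of $\bigoplus\cT_i|_{Y'}$ has dimension at most $N-2$.
\end{itemize}
Put $w=l+t$. The last property gives
\begin{equation}\label{eq:tors}
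\sum_{i\le l}h^0\big(\cT_i(wE)|_{Y'}\big)=O(l^{N-2}).
\end{equation}
By the first property, every $\zeta\in Z_{l,t}$ is a section of $\cN_l(wE)$.

Let $V_i$ be the module of sections of $\cN_i(wE)|_{Y'}$, localized at $0$. As $H_i/xH_i$ has depth $n-1\ge2$, restriction to $Y'\setminus E$ maps $V_i$ to $H_i/xH_i$. The image of $V_l$ contains that of $Z_{l,t}$. Consider the graded maps
\[
V_i/V_{i-1}\longrightarrow A'\otimes S^i\qquad(i\le l).
\]
Their kernels have total length $O(l^{N-2})$ by \eqref{eq:tors}.

If $\sigma$ lies in the $i$-th image, then $y^{w-i}\sigma$ is a section of $JM^i\cO$ on the blowup of $X'$. Such sections form a finite module over $\bigoplus M'^i$, because $M$ is a reduction of $JM$. This module agrees with $\bigoplus M'^i$ off the origin. Hence $\sigma\in M'^i:y^{w-i+c_1}$ for a constant $c_1$.

By the snake lemma, the cokernel of $V_l\to H_l/xH_l$ has length at least
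\[
\sum_{i\le l}\dim S^i\cdot\|M'^i:y^{w-i+c_1}\|^{n-1}-O(l^{N-2}).
\]
Apply Lemma \ref{l:sec}(b).
\end{proof}

\begin{corollary}\label{c:count}
Fix $s\ge0$ and put $l=\lfloor jp\rfloor$, $b=\lfloor sp\rfloor$. In a general reduction,
\[
\sum_{i\le l}\dim\cZ_{i,b}/M^i\ \ge\ \Theta_0(s)\,p\sum_{i\le l}\dim S^i\cdot a_1i^{n-1}-o(p^N).
\]
\end{corollary}
\begin{proof}
The kernel and the cokernel of $x^b$ on $H_l/B_l$ have equal length. Thus
\[
\dim Z_{l,b}/B_l=\dim H_l/(B_l+x^bH_l).
\]
By semicontinuity, the right side is at least its value over $\C$. Filtering by powers of $x$, that value is the sum over $t<b$ of the codimensions in Lemma \ref{l:restr}. After division by $p\sum_{i\le l}\dim S^i\,a_1i^{n-1}$, the resulting lower bound tends to
\[
\int_0^s\!\int_0^1(N-1)z^{N-2}\Big(1-\frac{(t+j)/z-j}{j\delta}\Big)_+^{n-1}dz\,dt .
\]
The mean of $1/z$ is $(N-1)/(N-2)$. So this is at least $\Theta_0(s)$, by Jensen's inequality.

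It remains to pass to symbols. Put $\kappa_i=\dim(B_i\cap H_{i-1})/B_{i-1}$. Multiplication by $x^b$ shows that $\dim(Z_{i,b}\cap H_{i-1})/Z_{i-1,b}\le\kappa_i$. By induction,
\[
\dim Z_{l,b}/B_l\le\sum_{i\le l}\big(\dim\cZ_{i,b}/M^i+\kappa_i\big).
\]
A linear relation among the generators of $M$ is a vector field tangent to $X$, and such a field maps $1$ into $H_0$. Hence $\bigoplus B_i/B_{i-1}$ is a quotient of $\operatorname{Sym}M$. So $\kappa_i$ is at most the length of the kernel of $\operatorname{Sym}^iM\to M^i$. These kernels form a finitely generated module, supported at the origin, over a polynomial ring in $N-1$ variables over $A$. Therefore $\sum_{i\le l}\kappa_i=O(p^{N-1})$.
\end{proof}

\subsection{The truncation}

\begin{lemma}\label{l:colon}
Fix $\eps>0$. Uniformly for $\eps p\le l\le r(p-1)$ and $b=O(p)$,
\[
\|\overline{M^l:x^b}\|^n\le\|M^l:x^b\|^n+o(p^n).
\]
\end{lemma}
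\begin{proof}
A subscript $\C$ will indicate characteristic zero. For $\sigma\ge0$ put
\[
\varphi(\sigma)=\liminf_{i\to\infty}\|M^i:x^{\lfloor\sigma i\rfloor}\|_\C/i ,
\]
and choose a large $i$ which almost attains this limit. If $b\ge\sigma l$, then $M^l:x^b$ contains the product of $\lfloor l/i\rfloor$ copies of $M^i:x^{\lfloor\sigma i\rfloor}$ and a bounded power of $M$. By Proposition \ref{p:mink},
\[
\|\overline{M^l:x^b}\|\le\varphi(\sigma)l+o(p)\le\|M^l:x^{\lfloor\sigma l\rfloor}\|_\C+o(p).
\]
Changing $b$ by $1$ changes $\|M^l:x^b\|_\C^n$ by $O(l^{n-1})$. Using a fine finite grid of values of $\sigma$, we obtain the lemma with $\|M^l:x^b\|_\C$ on the right.

It remains to show that the colength of $M^l+x^b(A\otimes S^l)$ increases by at most $o(l^{N-1})$ under reduction. Let $K^*$ denote the initial module of $K$ for the $x$-adic filtration. It is a graded module over the normal ring $A'[x]$. Passing to $K^*$ preserves the colength of $K$, and also its colength modulo $x^b$.

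Let $\bigoplus K_l$ be the algebra generated by the $(M^i)^*$ with $i\le i_0$. Given $\eps'>0$, take $i_0$ large. By Proposition \ref{p:mink} for $A'[x]$ over $\C$, the submodule $K_l\subset(M^l)^*$ has codimension at most $\eps'l^{N-1}$ for large $l$. A general reduction preserves this inclusion, as well as the colengths of all the $K_l$ modulo all powers of $x$. So the increase is at most $\eps'l^{N-1}$.
\end{proof}

\begin{proposition}\label{p:Z}
Fix $s\ge0$. Uniformly for $jp\le l\le r(p-1)$,
\[
g(\overline{\cZ}_{l,\lfloor sp\rfloor})\ge\Theta(s)-o(1).
\]
\end{proposition}
\begin{proof}
Put $b=\lfloor sp\rfloor$ and
\[
z_i=\frac{\dim\cZ_{i,b}/M^i}{\dim S^i},\qquad w_i=\frac{\dim\,(M^i:x^b)/M^i}{\dim S^i}.
\]
Then $0\le z_i\le w_i\le b\,\|M'^i\|^{n-1}$. In particular, the terms with $i<\eps p$ in Corollary \ref{c:count} contribute $O(\eps p^N)$. So there is a level $i\in[\eps p,jp]$ with
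\[
z_i\ge(\Theta_0(s)-O(\eps))\,p\,a_1i^{n-1}.
\]
The proportion of monomials of degree $i$ which are divisible by some $T_a^p$ is at most $\eta+o(1)$. By \eqref{eq:Z} and Lemma \ref{l:colon},
\[
\|\overline{\cZ}_{i,b}\|^n\le a_0i^n-w_i+\frac{w_i-z_i}{1-\eta}+o(p^n)\le a_0i^n-z_i+2\eta w_i+o(p^n).
\]
Thus $g(\overline{\cZ}_{i,b})\ge\Theta(s)-O(\eps)$. By \eqref{eq:Z} and Lemma \ref{l:gain}, the same holds at all higher levels. Finally, $\eps$ is arbitrary.
\end{proof}

\subsection{The end of the proof}
Put $\pi_l=\dim\overline S^l\cdot l^{n-1}/(p^{N-1}J_{n-1})$. As $p\to\infty$, these weights, placed at the points $l/p$, converge to the probability measure $d\pi$. By \eqref{eq:K},
\begin{equation}\label{eq:mean}
\frac{\psi_0-p_g}{\psi_1}=\sum_{l>0}\pi_l\,g(\cK_l)+o(1).
\end{equation}

Let $Z$ be the sum of the modules $\overline Z_{l,b(l)}$ over $l\le k_1p$. Here $b(l)=0$ for $l<jp$, and $b(l)=\lfloor\min\{s_0p,\,k_2p-l\}\rfloor$ otherwise. By Lemma \ref{l:depth} and Corollary \ref{c:first}, the image of $Z$ in $L$ has length at most $\psi_1p^N\int_0^{k_2}P_{N-1}+o(p^N)$. Comparing the colengths of $Z$ and of $F\cap\overline H_{\lfloor k_1p\rfloor}$ in $\overline H_{\lfloor k_1p\rfloor}$, we get
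\[
\sum_{l\le k_1p}\dim\overline S^l\,\|\cK_l\|^n\le\sum_{l\le k_1p}\dim\overline S^l\,\|\overline{\cZ}_{l,b(l)}\|^n+\psi_1p^N\int_0^{k_2}P_{N-1}+o(p^N).
\]
For $l<jp$ we use $\|\overline{M^l}\|\le a_0^{1/n}l+o(p)$, from \eqref{eq:prop}. For $l\ge jp$ we use Proposition \ref{p:Z}. It applies uniformly in $s\in[0,s_0]$, since $\Theta$ is continuous and $\cZ_{l,b}$ increases with $b$. The result is
\[
\sum_{0<l\le k_1p}\pi_l\,g(\cK_l)\ge\int_j^{k_1}\Theta\big(\min\{s_0,k_2-k\}\big)\,d\pi(k)-\int_0^{k_2}P_{N-1}-o(1).
\]

The levels $l<\eps p$ contribute $O(\eps)$ to these sums. On the other levels, $g(\cK_{l'})\ge g(\cK_l)-o(1)$ whenever $l'\ge l$, by Lemma \ref{l:gain}. So the mean \eqref{eq:mean} is at least the mean over $l\le k_1p$, up to $o(1)$. This proves Theorem \ref{th:est}. \qed

\section{The proof of Theorem \ref{th:main}}

\subsection{The choice of the parameters}
To a germ we attach the number
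\[
\Lambda=\frac{r\delta}{n\gamma\ln(2r)} .
\]

\begin{proposition}\label{p:seq}
Consider a sequence of germs of dimensions $n\ge3$. Assume either that $\Lambda\to\infty$, or that $n,r\to\infty$ and $\Lambda\ge1.1$. Then all but finitely many terms satisfy $C_{n,r}\,p_g<\mu$.
\end{proposition}
\begin{proof}
Passing to subsequences, we assume that each of $n$ and $r$ is constant or tends to infinity. If $r$ is constant, take a constant $j\le1/32$. If $r\to\infty$, take $j=r/(1.05\ln(2r))$. In both cases $\eta\to0$. Also $n/(N\delta)\to0$, because $N\gamma\ge r/2$.

We may assume that $j\delta/(n\gamma)$ has a limit $\Lambda_0\in(1,\infty]$. It is infinite if $n$ is constant. Then
\begin{equation}\label{eq:theta}
\frac{\Theta(\gamma\sigma)}{\gamma}\longrightarrow\int_0^\sigma e^{-t/\Lambda_0}\,dt,
\end{equation}
uniformly for bounded $\sigma$. By \eqref{eq:goal}, it suffices to make the right side of Theorem \ref{th:est} eventually larger than $\gamma$.

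\emph{Case 1: $n$ and $r$ are constant.} Take $k_1=r$ and $k_2=s_0=N-1$. The right side tends to
\[
\int_j^r(N-1-k)\,d\pi(k)-\frac{N-1}2 .
\]
As $j\to0$ this tends to $(N-1)/2-J_n/J_{n-1}$, which is at least $(n-1)/3>1/2$ by Lemma \ref{l:mom}. So a small $j$ works.

\emph{Case 2: $n$ is constant and $r\to\infty$.} Fix $\theta>0$. Put $\lambda=1/\theta-1/(e^\theta-1)$ and $k_1=k_2=\lambda r$. The functions $\frac1r\ln P_r(r\,\cdot)$ are concave. By Cram\'er's theorem they converge, and the limit has derivative $\theta$ at $\lambda$. Hence $P_r(\lambda r-t)/P_r(\lambda r)\to e^{-\theta t}$, and for large $r$ this ratio is at most $e^{-\theta t/2}$ for all $t\ge0$. It follows that
\[
\frac{\pi(\lambda r-t)}{P_r(\lambda r)}\to(2\lambda)^{n-1}e^{-\theta t},\qquad
\frac{P_{N-1}(\lambda r-t)}{P_r(\lambda r)}\to\Big(\frac{1-e^{-\theta}}{\theta}\Big)^{n-1}e^{-\theta t}.
\]
So the right side tends to
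\[
\frac1\theta\Big(1-e^{-\theta s_0}-\Big(\frac{1-e^{-\theta}}{2\lambda\theta}\Big)^{n-1}\Big).
\]
We have $(1-e^{-\theta})/(2\lambda\theta)=1-\theta/3+O(\theta^2)$. For $\theta$ small and then $s_0$ large, the limit is close to $(n-1)/3>1/2$.

\emph{Case 3: $n\to\infty$.} Fix $\sigma$ such that the limit in \eqref{eq:theta} exceeds $1$. Take $s_0=\gamma\sigma$, $k_1=r/16$ and $k_2=k_1+s_0$. Eventually $2j\le k_1$ and $k_2\le r/8$. The density $P_r'$ is nondecreasing on $[0,r/2]$, so $\pi(j)\le2^{-n}\pi(k_1)$. It remains to show that
\begin{equation}\label{eq:obs}
\frac1{\pi(k_1)}\int_0^{k_2}P_{N-1}=o(\gamma).
\end{equation}

The divergence theorem gives $kP_r'(k)=rP_r(k)-rP_{r-1}(k-1)$. Moreover,
\[
\tfrac12P_{r-1}(k-1)\le\int_{|u|\le k}u_1\,du\le\tfrac kr\,P_r(k).
\]
Thus $3r/4\le kP_r'(k)/P_r(k)\le r$ for $0<k\le r/8$. From the lower bound we get
\[
\int_0^{k_2}P_{N-1}\le\int_0^{k_2}P_r(k)\frac{(k_2-k)^{n-1}}{(n-1)!}\,dk\le\frac{k_2^nP_r(k_2)}{\prod_{i=1}^n(3r/4+i)},
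\]
and, integrating by parts,
\[
J_{n-1}\,\pi(k_1)\ge\frac{3r}{4N}\,k_1^{n-1}P_r(k_1).
\]
From the upper bound and $\gamma N/r\le3/2$ we get
\[
k_2^nP_r(k_2)\le(k_2/k_1)^Nk_1^nP_r(k_1)\le e^{24\sigma}k_1^nP_r(k_1).
\]
Finally, $J_{n-1}\le(2/3)^{n-1}\prod_{i=1}^{n-1}(3r/4+i)$ by Lemma \ref{l:mom}. So the left side of \eqref{eq:obs} is at most $e^{24\sigma}(2/3)^{n-1}$. This is $o(\gamma)$, since $\gamma\ge1/n$.
\end{proof}

\subsection{The four cases}
Consider a minimally embedded germ with $C_{n,r}\,p_g\ge\mu$. From now on all implied constants are absolute. By Proposition \ref{p:seq} there is an absolute constant $K$ such that $\Lambda\le K$, and such that $\Lambda<1.1$ whenever $n,r\ge K$. The first inequality gives
\begin{equation}\label{eq:bounds}
r\delta\le\tfrac12Kn\ln(2r),\qquad\delta\le K\ln(2r).
\end{equation}
As $\delta\ge1$, we get $r=O(n\ln n)$. Hence $d-1\le\delta=O(\ln n)$, which proves (d).

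Since $p_g>0$, Corollary \ref{c:first}, \eqref{eq:delta} and Lemma \ref{l:sec}(a) give
\[
1\le\psi_1\le\frac{m\,(r\delta)^{n-1}}{(n-1)!}\le5e^{r\delta}\Big(\frac{e\,r\delta}{n-1}\Big)^{n-1}.
\]
This forces $r\delta\ge(n-1)/10$. By \eqref{eq:bounds}, $n=O(r\ln(2r))$, which proves (c).

If $n$ is bounded, then so are $r$, $\delta$, $m$ and $\mu'\le e_1$. Assume now that $n$ is large. If $r<K$, then $r\delta=O(1)$. Otherwise $\Lambda<1.1$, so $r\delta\le0.55\,n\ln(2r)$. In both cases
\[
r\le r\delta\le0.56\,n\ln n ,
\]
which proves (b). Furthermore $N\delta=O(n\ln n)$, so for large $n$
\[
\mu'\le e_1=m\binom{N-2}{n-1}\delta^{n-1}\le5\,n^{0.56n}\Big(\frac{eN\delta}{n-1}\Big)^{n-1}<n^{3n/5}.
\]
This proves (a). The last assertion of the theorem follows from (a) and Corollary \ref{c:first}. \qed

\end{document}
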